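# A Nearly Tight Bound for Greedily Packing Anchored Rectangles

Claude

*Autonomous unpublished manuscript*

### Staircases and their potential

**Abstract.** Given finitely many points in the unit square, among them the origin, we want to cover as much area as possible with non-overlapping rectangles whose lower-left corners are these points. Freedman asked in 1969 whether 50% is always achievable. The best known guarantee is 39%, proved by Damerius, Kaaser, Kling, and Schneider for the greedy algorithm TilePacking. They also showed that this algorithm cannot guarantee more than $(1-e^{-2})/2\approx 43.23\%$.

We prove that TilePacking always covers at least 43.2%. This is the best known bound for Freedman's problem, and it determines the algorithm's worst case to within 0.034 percentage points. The analysis is amortized and uses a quadratic potential on the staircase that the algorithm maintains.

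## 1 Introduction

An instance of Lower-Left Anchored Rectangle Packing (LLARP) is a finite set $P\subseteq U:=[0,1)^2$ that contains the origin. A solution assigns to each $p\in P$ an axis-parallel rectangle in $U$ with lower-left corner $p$, such that no two rectangles overlap. Its *coverage* is their total area.

Freedman [8] asked whether coverage $1/2$ is always possible. Points along the diagonal show that no larger constant is. The first constant lower bound, $9.1\%$, is due to Dumitrescu and Tóth [7], who introduced the algorithm TilePacking. Hoeksma and Maat [9] refined their analysis to $10.39\%$. Damerius, Kaaser, Kling, and Schneider [6] then proved $39\%$. They also constructed, for every $\varepsilon>0$, an instance on which TilePacking covers at most $(1-e^{-2})/2+\varepsilon$.

This left a gap of more than four percentage points for the algorithm. We close more than $99\%$ of it.

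### 1.1 Related Work

**Bounds for LLARP.** To our knowledge, the $39\%$ bound of [6] has not been improved. An early preprint [5] claims a proof of the $50\%$ bound. The later literature [2, 6, 9] regards the question as open, and so do we. Balas and Tóth [4] count the maximal packings of a point set. The complexity of finding an optimal one is unknown.

**LLARP Variants.** Balas, Dumitrescu, and Tóth [3] study rectangles and squares that may be anchored at any corner. Maximizing the area is NP-hard for such squares [1] and for rectangles anchored at their centers [2].

### 1.2 Our Contribution and Techniques

Our main result concerns the unmodified algorithm.

**Theorem 1.** *On every instance, TilePacking covers at least $43.2\%$ of the unit square.*

Combining this with the instances from [6] locates the algorithm's worst case.

**Corollary 2.** *The infimum $\rho$ of the coverage of TilePacking satisfies $0.432\le\rho\le(1-e^{-2})/2<0.43234$.*

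The lower bound carries over to GreedyPacking, which never covers less than TilePacking [7, Lemma 2.1]. We do not determine $\rho$ exactly, and we do not answer Freedman's question. By Corollary 2, any substantial further progress on the latter needs a different algorithm.

TilePacking partitions $U$ into staircase-shaped tiles and picks a largest rectangle in each. The proof in [6] charges every tile to a region called its *crown*. We instead track the staircase between processed and unprocessed area, and assign it a potential (Section 3). The potential has two parts.

- The sum of squared edge lengths. This is essentially the crown argument in amortized form.
- Products of adjacent edge lengths. This part is new. It pays for the effect of a tile on the edges of its two neighbors.

As in [6], we reduce the inequality for a single tile to tiles whose corners lie on a hyperbola. This gives $43\%$ (Section 4). To reach $43.2\%$, we treat the tiles anchored near the origin separately (Section 5). All numerical estimates can be checked with a pocket calculator.

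## 2 Preliminaries and Algorithm Description

We write $p\preceq q$ if $x(p)\le x(q)$ and $y(p)\le y(q)$. The *level* of $p$ is $x(p)+y(p)$, and its *quadrant* is $Q(p):=\{q\in U: p\preceq q\}$. The area of a set $S$ is $|S|$, and $s_+:=\max(s,0)$.

**Staircases.** A *staircase* is a finite union of quadrants. Its minimal points are its *anchors*. Each anchor is the lower end of a vertical *edge* and the left end of a horizontal edge. These edges form a path from the top side of $U$ to its right side.

The remaining endpoints of edges are the *upper points*. An upper point has *edge lengths* $(w,h)$, where $w$ is the length of the horizontal edge to its left and $h$ that of the vertical edge below it. The first upper point has $w=0$, and the last one has $h=0$.

**The Algorithm.** TilePacking processes the points by decreasing level, breaking ties arbitrarily. We number them in the *opposite* order, so $p_1=(0,0),p_2,\dots,p_n$ have non-decreasing levels. Put
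$$D_j:=\bigcup_{i\ge j}Q(p_i),\qquad t_j:=D_j\setminus D_{j+1}.$$
Then $D_1=U$, $D_{n+1}=\emptyset$, and the *tiles* $t_j$ partition $U$. The algorithm picks a largest rectangle in each $t_j$. This rectangle has lower-left corner $p_j$, and we denote its area by $A_j$.

## 3 An Amortized Approach for Lower Bounds

The *deficit* of $t_j$ is $\delta_j:=|t_j|-2A_j$. Since the tiles partition $U$, the coverage equals $\frac12\bigl(1-\sum_j\delta_j\bigr)$. Theorem 1 thus says that $\sum_j\delta_j\le0.136$.

**The Potential.** Define
$$\varphi(w,h):=0.07\,(w^2+h^2)+0.032\,wh .$$
The *potential* $\Phi(D)$ of a staircase $D$ is the sum of $\varphi(w,h)$ over its upper points. In particular, $\Phi(U)=0.14$ and $\Phi(\emptyset)=0$.

**Removing a Tile.** Let $D'$ be a staircase and $p\in U\setminus D'$. Put $D=D'\cup Q(p)$ and $t=D\setminus D'$, and use coordinates with origin $p$.

The two edges of $D$ at $p$ end in upper points with edge lengths $(a,H)$ and $(W,b)$. If $D$ has an anchor to the left of $p$, the nearest one is $(-a,H)$; otherwise $a=0$. Likewise, the nearest anchor to the right is $(W,-b)$, or else $b=0$.

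In $D'$, these two upper points are replaced by points $q_i=(x_i,y_i)$ with
$$0\le x_1\le\dots\le x_k=W,\qquad H=y_1\ge\dots\ge y_k\ge0,\qquad t=\bigcup_{i=1}^k[0,x_i)\times[0,y_i).\tag{1}$$
If $D'=\emptyset$, take $k=1$. Set $x_0:=-a$ and $y_{k+1}:=-b$, and define
$$w_i:=x_i-x_{i-1},\qquad h_i:=y_i-y_{i+1},\qquad F:=|t|+\sum_{i=1}^k\varphi(w_i,h_i).$$
The edge lengths of $q_i$ are $(w_i,h_i)$, except that an edge is missing where $t$ touches the top or right side of $U$. Hence
$$|t|+\Phi(D')-\Phi(D)\le F-\varphi(a,H)-\varphi(W,b).\tag{2}$$

If $D=D_j$ and $p=p_j$, no anchor of $D$ has a smaller level than $p$. This gives
$$a\le H\qquad\text{and}\qquad b\le W,\tag{3}$$
which is a form of the empty-triangle property from [7]. When both inequalities in (3) are tight, the drop in the sum of squared edge lengths is four times the difference between the areas of the crown and the tile. This is the link to [6].

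## 4 Weak Covering Guarantee

We first prove a slightly weaker version of Theorem 1, whose ingredients are reused in Section 5.

**Theorem 3.** *On every instance, TilePacking covers at least $43\%$ of the unit square.*

It rests on one inequality for a single tile.

**Proposition 4.** *Assume (1), $0\le a\le H$, and $0\le b\le W$. If $A>0$ and $x_iy_i\le A$ for all $i$, then*
$$F-2A\le\varphi(a,H)+\varphi(W,b).$$

Together with (2) and (3), this yields $\delta_j\le\Phi(D_j)-\Phi(D_{j+1})$. Summing over $j$ gives $\sum_j\delta_j\le0.14$, which is Theorem 3.

### 4.1 Tiles on the Hyperbola

The following observation lets us move the points $q_i$ onto a hyperbola.

**Observation 5.**

(a) *If $x_i=x_{i+1}$, deleting $q_{i+1}$ preserves $t$ and does not decrease $F$. The same holds for deleting $q_i$ if $y_i=y_{i+1}$.*

(b) *$F$ is strictly convex in each of $x_1,\dots,x_{k-1},y_2,\dots,y_k$ separately.*

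Part (a) holds because $\varphi(w,h)+\varphi(0,h')\le\varphi(w,h+h')$ and $\varphi$ is symmetric. Part (b) holds because $|t|$ and the products $w_ih_i$ are affine in each single coordinate.

**Steps.** For $0<x<x'$ and $d=1-x/x'$, define the *value* of the step $(x,x')$ as
$$V(x,x'):=d\Bigl(1-0.14\Bigl(xx'+\frac1{xx'}\Bigr)\Bigr)+0.032\,d^2 .$$
Note that $V(1/x',1/x)=V(x,x')$.

Suppose that $k\ge2$ and that the $q_i$ are distinct points on $xy=1$. Put $d_i=1-x_i/x_{i+1}$. With all sums running over $1\le i<k$, we have
$$|t|=1+\sum d_i,\qquad \sum w_{i+1}^2=W^2-x_1^2-2\sum d_ix_ix_{i+1},\qquad \sum h_i^2=H^2-y_k^2-2\sum\frac{d_i}{x_ix_{i+1}} .$$
Moreover, $w_ih_i=d_{i-1}d_i\le(d_{i-1}^2+d_i^2)/2$ for $1<i<k$. Writing $\Sigma:=\sum V(x_i,x_{i+1})$, we obtain
$$
\begin{aligned}
&|t|+0.07\sum(w_{i+1}^2+h_i^2)+0.032\sum_{1<i<k}w_ih_i\\
&\qquad\le 1+\Sigma+0.07\,(W^2+H^2-x_1^2-y_k^2)-0.016\,(d_1^2+d_{k-1}^2).
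\end{aligned}\tag{4}
$$

**Bounding the Values.** Let $J:=[7^{-1/2},7^{1/2}]$. Two steps that meet outside $J$ can be merged.

**Lemma 6.** *If $x^-<x<x^+$ and $x\notin J$, then $V(x^-,x)+V(x,x^+)\le V(x^-,x^+)$.*

*Proof.* Put $r=x^-/x$ and $r'=x/x^+$. The right side minus the left side equals
$$(1-r)(1-r')\Bigl[0.14\Bigl(\frac{x^2}{r'}+\frac1{x^2r}\Bigr)-1+0.032\,(r+r'+rr'-1)\Bigr].$$
By symmetry, assume $x^2<1/7$. Then $0.14(x^2+x^{-2})\ge1$. Since $1/r\ge 1+(1-r)$, the bracket is at least $(0.98-0.032)(1-r)\ge0$. ∎

Inside $J$, we compare the values with the increments of
$$G(x):=\tfrac12\ln(7x^2)-0.07\,(x^2-x^{-2})-0.48 .$$
This function satisfies $G(x)+G(1/x)=\ln7-0.96<0.98592$. For the first and last step we need, again with $d=1-x/x'$,
$$T(x,x'):=V(x,x')-G(x'),\qquad N(x,x'):=0.032\Bigl(d-\frac{d^2}2\Bigr)+\Bigl(0.14-\frac{0.032}{xx'}\Bigr)_+ .$$
The next two lemmas are calculus and are proved in the appendix.

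**Lemma 7.** *If $x<x'$ both lie in $J$, then $V(x,x')\le G(x')-G(x)+0.00086\ln(x'/x)$.*

**Lemma 8.** *Let $0<x<x'$ with $x'\in J$.*

(a) *$T(x,x')+N(x,x')\le0.006$.*

(b) *If $x^2\ge0.016$, then $T(x,x')\le0.006+0.07x^2-0.0021x^{-2}$.*

Suppose that $k\ge3$ and $x_2,\dots,x_{k-1}\in J$. Apply Lemma 7 to the inner steps, and use $V(x_{k-1},x_k)=V(y_k,y_{k-1})$. As $0.98592+0.00086\ln7<0.988$, we get
$$\Sigma\le0.988+T(x_1,x_2)+T(y_k,y_{k-1}).\tag{5}$$

### 4.2 Proof of Proposition 4

We use induction on $k$. For $k=1$,
$$F-\varphi(a,H)-\varphi(W,b)=WH+0.14\,(aW+bH)+0.032\,(WH+ab)\le1.344\,WH\le 2A .$$

Let $k\ge2$. Keeping $A,a,b,W,H$ fixed, choose the points so as to maximize $F$. If two of them share a coordinate, Observation 5(a) and induction apply.

If $x_1=0$, apply the induction hypothesis to $q_2,\dots,q_k$ with $(0,y_2)$ in place of $(a,H)$. The claim follows since $\varphi(a,H-y_2)+\varphi(0,y_2)\le\varphi(a,H)$. The case $y_k=0$ is symmetric.

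Otherwise, Observation 5(b) forces all points onto the hyperbola $xy=A$. By scaling, we may assume $A=1$.

The terms of $F$ that are missing from the left side of (4) are $0.07w_1^2+0.032w_1h_1$ and its mirror image. As $x_1h_1=d_1$ and $a\le H=1/x_1$,
$$
\begin{aligned}
0.07w_1^2+0.032w_1h_1-\varphi(a,H)+0.07\,(H^2-x_1^2)&=0.032\,d_1+a\,(0.14x_1-0.032y_2)\\
&\le N(x_1,x_2)+0.016\,d_1^2 .
\end{aligned}
$$
Adding this and its mirror image to (4), we see that it suffices to prove
$$\Sigma+N(x_1,x_2)+N(y_k,y_{k-1})\le1.\tag{6}$$

The function $N$ is non-decreasing in its second argument. By Lemma 6, we may therefore delete every $x_i\notin J$ with $1<i<k$. If at least three points remain, (6) follows from (5) and Lemma 8(a).

If two points remain, put $\mu=x_1x_2$. The left side of (6) is then
$$d_1\bigl(1.064-0.14(\mu+1/\mu)\bigr)+(0.14-0.032/\mu)_++(0.14-0.032\mu)_+ .$$
Since $\mu+1/\mu\ge2$, the first term is at most $0.784$, and the other two sum to at most $0.216$. ∎

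## 5 Strong Covering Guarantee

The instances of [6] have total deficit close to $e^{-2}\approx0.1353$, almost all of it in the tile at the origin. The potential overcharges such a tile. It pays for lengthening two edges along the top and right sides of $U$, although there is almost no room beyond these edges.

We avoid this by giving up on two strips along the axes and applying the potential only to the rest of the square. The following estimate is the core of the improvement.

**Proposition 9.** *Let $0.016\le A\le1$. Let $S\subseteq Q(A,A)$ be a staircase such that $xy\le A$ for all $(x,y)\in Q(A,A)\setminus S$. Then*
$$|U\setminus S|-2A+\Phi(S)\le0.1358 .$$

*Proof.* The case $A=1$ is trivial. For $A<1$, the upper points of $S$ are $q_1=(A,1),\dots,q_k=(1,A)$, and all satisfy $x_iy_i\le A$. The left side equals $F-2A$, where now $t=U\setminus S$ and $x_0=y_{k+1}=A$.

By Observation 5, applied with $q_1$ and $q_k$ fixed, we may assume that the points are distinct and lie on $xy=A$. Scale by $A^{-1/2}$, so that $x_1^2=y_k^2=A$. By (4), the quantity to be bounded is at most
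$$B:=0.14\,(1-A^2)+A\,(\Sigma-1).$$
Again, delete every $x_i\notin J$ with $1<i<k$. If at least three points remain, (5) and Lemma 8(b) give $\Sigma\le1+0.14A-0.0042/A$, that is, $B\le0.1358$. If two points remain, then
$$B=(0.14+0.032A)(1-A)^2-A^2 .$$
This decreases in $A$ and is less than $0.1358$ at $A=0.016$. ∎

Section 5.1 justifies giving up the strips. Section 5.2 handles the small tiles that may come before the large one, and Section 5.3 combines the pieces.

### 5.1 Clipping the Staircase

**Lemma 10.** *For every $j\le n+1$ and every $z\in[0,1]^2$,*
$$\sum_{i\ge j}\delta_i\le|D_j\setminus Q(z)|+\Phi\bigl(D_j\cap Q(z)\bigr).$$

*Proof.* Write $Q=Q(z)$. It suffices to show that
$$\delta_i\le|t_i\setminus Q|+\Phi(D_i\cap Q)-\Phi(D_{i+1}\cap Q).$$
This is clear if $t:=t_i\cap Q$ is empty. Otherwise, let $p=p_i+(\xi,\zeta)$ be the coordinatewise maximum of $p_i$ and $z$. We are in the setting of (2), with $D=D_i\cap Q$ and $D'=D_{i+1}\cap Q$. Let $A\le A_i$ be the area of a largest rectangle in $t$. If (3) holds, Proposition 4 finishes the proof.

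So assume by symmetry that $a>H$. The anchor $p+(-a,H)$ lies in $Q$, which forces $\xi=0$. This anchor is the coordinatewise maximum of $z$ and some $p_m$ with $m>i$. The level of $p_m$ is at least that of $p_i$, and so $a\le H+\zeta$. In particular $\zeta>0$. Hence $p$ lies on the bottom side of $Q$, and $b=0$.

For $b=0$, the right side of (2) is affine in $a$ with slope at most $0.14x_1$. Proposition 4 with $a=H$ therefore bounds it by $2A+0.14x_1\zeta$. Finally, a largest rectangle of $t$ has width at least $x_1$ and can be extended downwards by $\zeta$ within $t_i$. Thus $A_i\ge A+x_1\zeta$, and the claim follows. ∎

### 5.2 Staircases with Long Edges

For a staircase $D$, let $1-\alpha$ and $1-\beta$ be the lengths of a longest vertical and a longest horizontal edge. Put $\theta:=\alpha+\beta$. For $D=\emptyset$, set $\alpha=\beta=1$.

Suppose that $\theta\le0.29$ and $|U\setminus D|\le1/2$. Let the long vertical edge join $(x_{\rm v},y_{\rm v})$ to $(x_{\rm v},Y)$, and let the long horizontal edge join $(x_{\rm h},y_{\rm h})$ to $(X,y_{\rm h})$. The vertical one comes first on the boundary path, since otherwise $|U\setminus D|\ge(1-\alpha)(1-\beta)>1/2$. Therefore
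$$x_{\rm v}\le x_{\rm h},\qquad y_{\rm h}\le y_{\rm v},\qquad \alpha=y_{\rm v}+1-Y,\qquad\beta=x_{\rm h}+1-X,\qquad |U\setminus D|\le x_{\rm h}+y_{\rm v}\le\theta.\tag{7}$$

**Lemma 11.** *Suppose that $D_j$ satisfies $\theta\le0.29$ and $|U\setminus D_j|\le1/2$, and that $p_1,\dots,p_{j-1}$ have level at most $0.043$. Then*
$$2\sum_{i<j}A_i\ge x_{\rm v}Y+y_{\rm h}X-x_{\rm v}y_{\rm h}\qquad\text{and}\qquad\sum_{i<j}\delta_i\le\alpha\beta .$$

*Proof.* Consider a point $(x,y)$ with $x<x_{\rm v}$ and $0.043<y<Y$. It lies in $t_i$ for the largest $i<j$ with $x(p_i)\le x$. This partitions $[0,x_{\rm v})$ into possibly empty intervals $[x(p_i),x(p_i)+u_i)$, which appear in the order of their indices. We have $A_i\ge u_i(Y-y(p_i))$.

Symmetrically, $[0,y_{\rm h})$ is partitioned into intervals $[y(p_i),y(p_i)+v_i)$, and $A_i\ge v_i(X-x(p_i))$.

If $u_iv_i=0$, then $2A_i\ge u_iY+v_iX$, because $y(p_i)\le Y/2$ and $x(p_i)\le X/2$. If $u_iv_i>0$, adding the two bounds gives
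$$2A_i\ge u_iY+v_iX-\bigl[(x(p_i)+u_i)(y(p_i)+v_i)-x(p_i)y(p_i)\bigr].$$
For two indices $i<i'$ of this second kind, $p_i+(u_i,v_i)\preceq p_{i'}$. So the brackets sum to at most $x_{\rm v}y_{\rm h}$, which proves the first claim.

The staircase $D_j$ contains the quadrants of $(x_{\rm v},y_{\rm v})$ and $(x_{\rm h},y_{\rm h})$. Hence
$$\sum_{i<j}|t_i|\le x_{\rm v}+y_{\rm h}-x_{\rm v}y_{\rm h}+x_{\rm h}y_{\rm v}.$$
Subtracting the first claim and using (7), we get $\sum_{i<j}\delta_i\le x_{\rm v}(1-Y)+y_{\rm h}(1-X)+x_{\rm h}y_{\rm v}\le\alpha\beta$. ∎

The next lemma needs no assumption on $\theta$. Let $\gamma(s):=s\max(1-s,1/2)$, which is increasing on $[0,1]$. Define
$$\Lambda_A(s):=\begin{cases}s&\text{if }s\le A,\\ A\,(1+\ln(s/A))&\text{if }s>A.\end{cases}$$
This is the area below the hyperbola $xy=A$ in a box of area $s$ with a corner at the origin (compare [7, Lemma 3.1]). It is non-decreasing in $A$ and $s$, and it is at most $s$.

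**Lemma 12.** *Let $\alpha$ and $\beta$ belong to $D_{j+1}$. Then*

(a) *$\Phi(D_{j+1})\le0.14\,\bigl(1-\gamma(\alpha)-\gamma(\beta)\bigr)+0.032\,|U\setminus D_{j+1}|$, and*

(b) *$\delta_j\le\Lambda_{A_j}(\alpha\beta)$.*

*Proof.* (a) The vertical edges have total length at most $1$. So their squares sum to at most $\min\{(1-\alpha)^2+\alpha^2,\,1-\alpha\}=1-2\gamma(\alpha)$. The horizontal edges are symmetric. The $w\times h$ rectangles to the lower left of the upper points are disjoint and lie outside $D_{j+1}$.

(b) The rows of $t_j$ at the heights of the longest vertical edge form a rectangle, so their area is at most $A_j$. The same holds for the columns of $t_j$ below the longest horizontal edge. Delete these rows and columns from $U$ and push the rest together into a $\beta\times\alpha$ box. Coordinates relative to $p_j$ do not increase, so the rest of $t_j$ lies below the hyperbola $xy=A_j$. Thus $|t_j|\le2A_j+\Lambda_{A_j}(\alpha\beta)$. ∎

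### 5.3 Proof of Theorem 1

Call a staircase $D$ *intact* if $\theta\le0.043$ and $|U\setminus D|\le1/2$. The staircase $D_1$ is intact, and $D_{n+1}$ is not. Let $j$ be the smallest index such that $D_{j+1}$ is not intact.

By (7), the anchor $(x_{\rm v},y_{\rm v})$ of $D_j$ has level at most $0.043$. Hence so do $p_1,\dots,p_j$. Lemma 11 and (7) give
$$\sum_{i<j}\delta_i\le0.043^2/4<0.00047,\qquad|U\setminus D_j|\le0.043.\tag{8}$$

**Case 1: $A_j\ge0.016$, and both long edges of $D_j$ start at $p_j$.** Write $A=A_j$ and $p_j=(x_{\rm v},y_{\rm h})$. Put
$$z:=p_j+(A,A),\qquad S:=Q(A,A)\setminus(t_j-p_j).$$
The staircase $S$ satisfies the hypothesis of Proposition 9. Moreover, $D_{j+1}\cap Q(z)=(S+p_j)\cap U$. Cutting off at the sides of $U$ only shortens or removes edges, so this staircase has potential at most $\Phi(S)$. Also,
$$\sum_{i\le j}|t_i|+|D_{j+1}\setminus Q(z)|=|U\setminus Q(z)|+|t_j\cap Q(z)|=|U\setminus S|+(1-A)(x_{\rm v}+y_{\rm h})-x_{\rm v}y_{\rm h}.$$
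Apply Lemma 10 to $D_{j+1}$, Lemma 11 to $D_j$, and Proposition 9 to $S$. This gives
$$\sum_i\delta_i\le0.1358+x_{\rm v}(1-Y-A)+y_{\rm h}(1-X-A).$$
With $\sigma=x_{\rm v}+y_{\rm h}$, (7) shows that $1-X$ and $1-Y$ are at most $0.043-\sigma$. Hence the last two terms sum to at most $\sigma(0.027-\sigma)<0.0002$, and $\sum_i\delta_i<0.136$.

**Case 2: otherwise.** From now on, $\alpha$, $\beta$, and $\theta$ belong to $D_{j+1}$, and $\Lambda:=\Lambda_{0.016}$. We claim that
$$|t_j|\le\Lambda(1)<0.0822\qquad\text{and}\qquad\delta_j\le\Lambda(\alpha\beta).\tag{9}$$
If $A_j<0.016$, this follows from $|t_j|\le\Lambda_{A_j}(1)$ and Lemma 12(b). If $A_j\ge0.016$, one of the two edges of $D_j$ at $p_j$ has length at most $0.043$. Then $|t_j|\le0.043$, and $\delta_j\le\min(\alpha\beta,0.011)\le\Lambda(\alpha\beta)$.

By (8) and (9), $|U\setminus D_{j+1}|\le0.1252$. Since $D_{j+1}$ is not intact, $\theta>0.043$. Lemma 10 with $z=(0,0)$ gives
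$$\sum_i\delta_i\le\sum_{i\le j}\delta_i+\Phi(D_{j+1}).$$

Suppose first that $\theta\le0.29$. By Lemma 11 for $D_{j+1}$, Lemma 12(a), and (7),
$$\sum_i\delta_i\le\alpha\beta+0.14\,(1-\theta+\alpha^2+\beta^2)+0.032\,\theta\le0.14-0.108\,\theta+0.32\,\theta^2 .$$
The right side is convex, and it is less than $0.136$ at both $\theta=0.043$ and $\theta=0.29$.

Now suppose that $\theta>0.29$. By (8), (9), and Lemma 12(a),
$$\sum_i\delta_i\le0.1445-M,\qquad\text{where } M:=0.14\,\bigl(\gamma(\alpha)+\gamma(\beta)\bigr)-\Lambda(\alpha\beta).$$
It remains to show that $M\ge0.0085$.

If $\alpha\beta\le0.016$, the monotonicity of $\gamma$ gives $M\ge0.14\cdot0.29\cdot0.71-0.016>0.012$.

Otherwise, $M=m(\alpha)+m(\beta)-\Lambda(1)$ with $m(s):=0.14\gamma(s)-0.016\ln s$. The function $m$ has two local minima on $(0,1]$. One is at the smaller root $s\approx0.177$ of $0.28s^2-0.14s+0.016$, where $m>0.048$. The other is at $s=1/2$, where $m>0.046$. Hence $M>0.092-0.0822>0.0085$. ∎

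## Appendix A: Details for the Step Estimates

Throughout, $r=x/x'$, $d=1-r$, and $\tau=-\ln r=d+d^2/2+d^3/3+\cdots$. Expanding the definitions gives
$$V(x,x')-G(x')+G(x)=d^2\bigl(0.032+0.07\,(x^{-2}+x'^2)\bigr)-(\tau-d).\tag{10}$$

**Proof of Lemma 7.** Both $x^{-2}$ and $x'^2$ are at most $7$, and their product is $r^{-2}$. So their sum is at most $7+1/(7r^2)$, and $r\ge1/7$. The right side of (10) is therefore at most
$$d^2\,(0.522+0.01r^{-2})-(\tau-d).$$

For $d\ge3/4$ this is negative, because $(\tau-d)/d^2>1.13$ while $0.522+0.49<1.13$.

For $d\le3/4$ we have $0.01(1+r)/r^2\le1/30+d/4$. Indeed, the left side is convex in $d$, and the inequality holds at $d=0$ and $d=3/4$. Hence $0.01r^{-2}\le0.01+d/30+d^2/4$. The right side of (10) is then at most $0.032d^2-0.3d^3\le0.00086\,d\le0.00086\,\tau$. ∎

**An Auxiliary Function.** For $\mu>0$, put
$$f(\mu):=\sup_{u\ge2\mu}\Bigl[\tfrac12(1+\ln u-u)+\frac\mu u\Bigr].$$
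We claim that
$$f(\mu)\le\min(1/2,\,2\mu),\qquad\text{and}\qquad f(\mu)\le\mu+4\mu^2\ \text{ if }\mu\le0.1.\tag{11}$$
Since $1+\ln u-u\le0$, the bound $1/2$ is clear. For the same reason, the bracket is at most $2\mu$ for $u\ge1/2$ and at most $\mu$ for $u\ge1$. For $1/2\le u\le1$, it is at most $-(1-u)^2/4+\mu+2\mu(1-u)\le\mu+4\mu^2$.

On $[2\mu,1/2]$, the derivative of the bracket has the sign of the increasing function $u-u^2-2\mu$. So the maximum there is attained at an endpoint. The value at $u=2\mu$ is $1+\frac12\ln(2\mu)-\mu$. This is always at most $2\mu$, and it is at most $\mu$ if $\mu\le0.1$. This proves (11).

Substituting $u=\lambda s$ shows that, for $\lambda>0$ and $s\ge2\mu$,
$$\tfrac12(1+\ln s-\lambda s)+\frac\mu s\le-\tfrac12\ln\lambda+f(\lambda\mu).\tag{12}$$

**Proof of Lemma 8.** Put $s=0.14(1-d^2)/x^2$, $\omega=d^3/(1-d)$, and $\varepsilon=0.0098+0.0196\,\omega$. Then
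$$\varepsilon/s=0.07\,(x^2+d^2x'^2)=0.07x'^2(r^2+d^2)\le0.49 .$$
Subtracting $G(x)$ from (10) yields
$$T(x,x')=\tfrac12(1+\ln s-s)+\frac\varepsilon s-(\operatorname{artanh}d-d)+0.032\,d^2-c,\tag{13}$$
where $c=0.02+\frac12\ln0.98>0.00989$.

*Long steps.* Let $d\ge0.8$. We show that $T\le-0.15$. This implies both (a) and (b), because $N\le0.156$ and $0.0021/0.016<0.14$.

For $d\ge0.93$, use $f(\varepsilon)\le1/2$ and $\operatorname{artanh}d-d>0.72$.

For $0.8\le d\le0.93$, use $f(\varepsilon)\le0.0196+0.04\,\omega$. The derivative of $\operatorname{artanh}d-d-0.04\,\omega$ has the sign of $r/(1+d)-0.04(3-2d)$, which is decreasing in $d$. So the minimum is attained at an endpoint, and both endpoint values exceed $0.196$. Thus $T\le-0.196+0.0196+0.032-c<-0.15$.

*Short steps.* Let $d\le0.8$, so that $\omega\le2.56$ and $\varepsilon\le0.06$. We use
$$\operatorname{artanh}d-d\ge0.28\,d^3+0.045\,\omega.\tag{14}$$
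By the power series of artanh, this follows from $(1-d)\bigl(\frac4{75}+\frac{d^2}5+\frac{d^4}7\bigr)\ge0.045$. To check the latter, split $[0,0.8]$ at $0.3$ and $0.6$. On the three pieces, bound the convex second factor from below by its tangents at $0.15$, $0.4$, and $0.7$, respectively. The resulting products are concave and exceed $0.046$ at the endpoints of their pieces.

For (a), suppose first that the positive part in $N$ vanishes. By (11), $f(\varepsilon)\le0.0102+0.026\,\omega$. So (12) with $\lambda=1$, together with (13) and (14), gives
$$T+N\le0.0102-c+0.032\,d+0.016\,d^2-0.28\,d^3<0.0052 .$$
The maximum of the polynomial is near $d=0.215$.

If the positive part does not vanish, note that
$$\frac{0.032}{xx'}=\frac{(\lambda-1)s}2\qquad\text{for}\qquad\lambda=1+\frac{16}{35(1+d)} .$$
Here $\lambda\varepsilon<0.1$, and (11) gives $f(\lambda\varepsilon)\le0.0151+0.041\,\omega$. Since $\ln\lambda$ is convex in $d$, its tangent at $d=0.4$ shows that $0.14-\frac12\ln\lambda\le0.088\,d-0.036$. Now (12), (13), and (14) give
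$$T+N\le0.0151-0.036-c+0.12\,d+0.016\,d^2-0.28\,d^3<0.002 .$$
The maximum of the polynomial is near $d=0.397$.

For (b), subtracting $0.07x^2$ from (13) replaces $\varepsilon$ by $\varepsilon'=0.0098\,d^2+0.0196\,\omega\le0.057$. Adding $0.0021x^{-2}$ replaces $-s/2$ by $-\lambda s/2$, where $\lambda=1-0.03/(1-d^2)\in(0,1)$. We have
$$-\tfrac12\ln\lambda\le-\tfrac12\ln0.97+\frac{0.015\,d^2}{0.97-d^2}\le0.01523+0.0155\,(d^2+\omega).$$
By (11), $f(\lambda\varepsilon')\le1.23\,\varepsilon'\le0.0121\,d^2+0.025\,\omega$. Hence (12), (13), and (14) give
$$T-0.07x^2+0.0021x^{-2}\le0.01523-c+0.06\,d^2-0.28\,d^3<0.0058 .$$
The maximum of the polynomial is at $d=1/7$. ∎
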